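# Quasi-Characters in $\widehat{su(N)}$ Current Algebra at Fractional Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $N\ge2$, the admissible fractional levels of $\widehat{su(N)}$ at which no unflavoured even character is a quasi-character. For $N\geq3$ they are the threshold levels $-N/2$ with $N$ odd, and the isolated level $-5/3$ of $\widehat{su(3)}$. For $\widehat{su(2)}$ we decide the question for each individual character at each level. In particular, we prove positivity at the positive half-odd integer levels, which was known only numerically.

## 1 Introduction

The admissible highest weight characters of Kac and Wakimoto [1] form finite-dimensional representations of the modular group. They also appear as Schur indices of four-dimensional $\mathcal N=2$ theories [2]. At fractional level most of them diverge in the unflavoured limit. For $\widehat{su(2)}$, Mukhi and Panda [3] showed that certain differences, the *even characters*, stay finite. These can count the states of a rational CFT only if their $q$-series coefficients have one sign. An integral series with both signs is a *quasi-character* [4].

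Grover [5] found that the $\widehat{su(2)}$ levels without quasi-characters are the threshold levels, the positive half-odd integer levels and $-5/4$. Positivity in the second family was checked there for finitely many levels, to about order $q^{2000}$. The quasi-characters at the other levels were located from truncated expansions.

In higher rank, product formulae at level $-N/2$ and a relation to free fermions are known [6, 7], but we know of no classification. Sign patterns of the quasi-characters of the two-character bootstrap, which are different functions, were studied in [8].

### 1.1 Summary of results and organisation

A fractional admissible level of $\widehat{su(N)}$ is $m=p/u-N$, with $p\ge N$, $u\ge2$ and $\gcd(p,u)=1$. We define its even characters by Weyl symmetrisation, which for $N=2$ is the definition of [3, 5].

**Theorem 1.** *The level $m$ has no even quasi-character exactly in the following cases:*

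1. *$N=2$, and either $p=2$, or $u=2$ with $p\ge5$, or $(p,u)=(3,4)$;*
2. *$N\geq3$ is odd and $(p,u)=(N,2)$;*
3. *$N=3$ and $(p,u)=(4,3)$.*

For $N=2$, the even characters are, up to sign, series $F_{r,k}$ with $1\le r<p$ and $0\le k\le u/2$. The label $n$ of [5] is $r-1$.

**Theorem 2.** *If $(p,u)\neq(3,2)$, then $F_{r,k}$ is a quasi-character if and only if*
$$\frac rp<\frac ku<\frac12 .$$
*There are therefore exactly $\sum_{0<k<u/2}\lfloor kp/u\rfloor$ quasi-characters. At $(p,u)=(3,2)$ there is one, with $k=1$.*

Section 2 defines the even characters and gives a sign test. Section 3 finds the quasi-characters. Section 4 and Appendix A prove the positivity statements, and Section 5 concludes.

We write $f\succeq0$ if all coefficients of $f$ are non-negative. All $q$-Pochhammer symbols are infinite products, and $E(q)=(q;q)$.

## 2 Highest weight characters of $\widehat{su(N)}$ at admissible levels

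### 2.1 Kac–Wakimoto characters

Weights are vectors in $\mathbb R^N$ modulo $(1,\dots,1)$. Let $\Lambda_R\subset\Lambda_W$ be the root and weight lattices. Put $W=S_N$ and $\widehat W=W\ltimes\Lambda_R$, with sign character $\epsilon$. We also use
$$\rho_i=\tfrac{N+1}2-i,\qquad \Delta(v)=\prod_{i<j}(v_i-v_j),\qquad a=pu,$$
and the alcove $\mathcal A=\{v_1\ge\dots\ge v_N\ge v_1-1\}$.

Let $x\in\frac1p\Lambda_W$ lie in the interior of $\mathcal A$, and let $y\in\frac1u\Lambda_W\cap\mathcal A$. With $\mathcal D$ the affine Weyl denominator, set
$$K_{x,y}(\tau,\zeta)=\frac1{\mathcal D(\tau,\zeta)}\sum_{w\in\widehat W}\epsilon(w)\,e^{2\pi i p(wx-y,\zeta)}q^{a|wx-y|^2/2}.$$
Up to sign, the admissible highest weight characters are the functions $K_{x,y}(\tau,w\zeta)$ with $w\in W$ [1].

### 2.2 Unflavoured even characters

The sum $\sum_{w\in W}K_{x,y}(\tau,w\zeta)$ is regular at $\zeta=0$. Its value there, multiplied by $u^{N(N-1)/2}$, is the *even character*
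$$F_{x,y}=\frac{1}{\Delta(\rho)\,\eta^{N^2-1}}\sum_{w\in\widehat W}\epsilon(w)\,\Delta\big(a(wx-y)\big)\,q^{a|wx-y|^2/2}=\sum_{w\in W}\chi_{a(x-wy)},\tag{2.1}$$
where, for $\nu\in\Lambda_W$,
$$\chi_\nu=\frac{1}{\Delta(\rho)\,\eta^{N^2-1}}\sum_{\gamma\in\Lambda_R}\Delta(\nu+a\gamma)\,q^{|\nu+a\gamma|^2/2a}.$$
The series $F_{x,y}$ has integer coefficients and integer-spaced exponents. Applying a symmetry of $\mathcal A$ to both $x$ and $y$ changes it at most by a sign.

Put $S(v)=\prod_{i<j}\sin\pi(v_i-v_j)$. We need two standard facts [9, Ch. 13].

- One has $\chi_{w\nu+a\gamma}=\epsilon(w)\chi_\nu$. If $S(\nu/a)=0$ then $\chi_\nu=0$. Otherwise $\chi_\nu$ is an integrable character of level $a-N$ times the sign of $S(\nu/a)$.
- As $q\to1^-$, $\chi_\nu/\kappa(q)\to S(\nu/a)$, where $\kappa(q)>0$ does not depend on $\nu$.

### 2.3 A sign test

Define the real number $C(y)=\sum_{w\in W}e^{2\pi i(w\rho,y)}$. Since $p$ and $u$ are coprime, $\Delta(x-y)$ never vanishes.

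**Lemma 3.** *If $C(y)\Delta(x-y)<0$, then $F_{x,y}$ is a quasi-character.*

*Proof.* As $x$ is interior to $\mathcal A$, the distance $|wx-y|$ is minimal exactly when $w$ fixes $y$. For such $w$ we have $\epsilon(w)\Delta(wx-y)=\Delta(x-y)$. So the leading coefficient has the sign of $\Delta(x-y)$.

The Weyl denominator formula gives $\sum_{w\in W}S(x-wy)=S(x)C(y)$, with $S(x)>0$. So $F_{x,y}$ has the sign of $C(y)$ as $q\to1^-$. If all coefficients had one sign, these two signs would agree. ∎

## 3 Admissible levels with quasi-characters

### 3.1 The algebra $\widehat{su(2)}$

Identify $v$ with $v_1-v_2$, so that $x=r/p$ and $y=k/u$. Then
$$F_{r,k}=\chi_{a(x-y)}+\chi_{a(x+y)},\qquad \chi_b=\eta^{-3}\sum_{l\equiv b\ (2a)}l\,q^{l^2/4a}.$$
Since $F_{p-r,u-k}=-F_{r,k}$, we may take $y\le\frac12$. There are four cases.

1. $x<y<\frac12$. Here $C(y)=2\cos\pi y>0$, so Lemma 3 gives a quasi-character.
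2. $y<x$ and $x+y\le1$. Here $F_{r,k}$ is a sum of integrable characters.
3. $y=\frac12$. Proposition 4 below shows that $F_{r,k}$ has one sign unless $(p,u)=(3,2)$.
4. $y<\frac12$ and $x+y>1$. Proposition 5 in Appendix A, applied to $(1-x,1-y)$, gives $F_{r,k}\succeq0$.

Together these prove Theorem 2.

Case 1 is empty if $p=2$ or $u=2$. For $p,u\ge3$, the largest $k/u$ below $\frac12$ is at least $\frac13$, except for $u=4$, where it is $\frac14$. It therefore exceeds $1/p$ unless $(p,u)=(3,4)$. This proves Theorem 1 for $N=2$.

### 3.2 The algebras $\widehat{su(N)}$ with $N\ge3$

The integers $l_j=p(x_1-x_j)$, $2\le j\le N$, form an arbitrary $(N-1)$-element subset of $\{1,\dots,p-1\}$. With $s=k/u$ we use two test points:
$$\begin{aligned}y'&=(s,0,\dots,0),& C(y')&=(N-1)!\,\frac{\sin\pi Ns}{\sin\pi s},\\ y''&=(s,0,\dots,0,-s),& C(y'')&=(N-2)!\Big(\frac{\sin^2\pi Ns}{\sin^2\pi s}-N\Big).\end{aligned}$$
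The second requires $s\le\frac12$. Up to positive factors,
$$\Delta(x-y')=\prod_{j=2}^N(l_j-ps),\qquad \Delta(x-y'')=(l_N-2ps)\prod_{j=2}^{N-1}(l_j-ps)(l_N-l_j-ps).$$

**Case $p>N$ and $u\nmid N$.** Choose $k\in[u/4,3u/4]$ with $u\nmid Nk$. For $u=2$ take $k=1$. For $u\ge3$ the interval contains two consecutive integers, and one of them works.

Then $C(y')\ne0$. Also $1<ps<p-1$, because $p\ge4$ and $ps\notin\mathbb Z$. Take a subset $\{l_j\}$ containing $1$ but not $p-1$. Replacing $1$ by $p-1$ reverses the sign of $\Delta(x-y')$, so Lemma 3 applies to one of the two choices.

**Case $p>N$ and $u\mid N$.** Take $s=1/u$, so that $C(y'')<0$, and fix $l_N=p-1$. The other $l_j$ form an arbitrary $(N-2)$-element subset of $\{1,\dots,p-2\}$, and $1\le N-2\le p-3$. By the same exchange argument, it suffices that
$$h(l)=(l-p/u)(p-1-l-p/u)$$
takes both signs on $\{1,\dots,p-2\}$.

We have $h(1)<0$, since $p>u$ and $p(1-1/u)>2$. For odd $p$, the value $h(\frac{p-1}2)$ is a non-zero square. For even $p$ the integer $u\geq3$ is odd, and $h(\frac p2)>0$ when $p(\frac12-\frac1u)>1$. This inequality fails only for $(p,u)=(4,3)$, which forces $N=3$.

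**Case $p=N$ and $u\ge3$.** Now $l_j=j-1$, and the product over $j$ in $\Delta(x-y'')$ is a non-zero square. So $\Delta(x-y'')>0$ if $s<\frac12-\frac1{2N}$, while $C(y'')<0$ if $N\sin^2\pi s>1$.

For $N\ge4$, both conditions hold on $(\frac16,\frac38)$. This interval contains $\frac13$ and $\frac14$, and is longer than $\frac15$. For $N=3$, both hold on $[\frac15,\frac13)$. This interval contains $\frac14,\frac15,\frac27$, and is longer than $\frac18$. So a suitable $k/u$ always exists.

Only the levels in parts 2 and 3 of Theorem 1 remain.

## 4 Admissible levels with a positive even character vector

### 4.1 Threshold levels $m=-N/2$

Here $N$ is odd and $x=\rho/N$. After a rotation of $\mathcal A$, the orbit $Wy$ consists of the vectors $\frac12\mathbf 1_J$, where $J\subset\{1,\dots,N\}$ has a fixed size $j$.

Put $\varsigma(i,l)=\operatorname{sgn}\sin\frac{2\pi(l-i)}N$. Then
$$\operatorname{sgn}S\big(x-\tfrac12\mathbf 1_J\big)=\prod_{i\in J,\ l\notin J}\big(-\varsigma(i,l)\big).$$
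The function $\varsigma$ is antisymmetric, and $\prod_{l\ne i}\varsigma(i,l)=(-1)^{(N-1)/2}$ for each $i$. The displayed sign is therefore
$$(-1)^{j(N-j)+j(N-1)/2+\binom j2},$$
which depends only on $j$. So all the integrable characters in (2.1) enter with the same sign.

### 4.2 The isolated level $m=-5/3$ of $\widehat{su(3)}$

Here $a=12$. Write $\chi_{i,j}=\chi_{j,i}$ for $\chi_\nu$ with $\nu=i\omega_1+j\omega_2$. Up to symmetries of $\mathcal A$, the point $y$ is $0$, $\rho/3$ or $\omega_1/3$.

For $y=0$ we get multiples of integrable characters. For $y=\rho/3$ we may take $x=\rho/4$, and reflecting the weights in (2.1) into the alcove gives
$$-F=\chi_{1,1}+\chi_{5,5}+2\chi_{2,5}+2\chi_{1,10}\succeq0 .$$
For $y=\omega_1/3$, the three choices of $x$ give the following values of $-\frac12F$:
$$\chi_{1,2}+\chi_{1,6}-\chi_{3,7},\qquad -\chi_{2,3}+\chi_{1,9}+\chi_{5,6},\qquad \chi_{1,5}-\chi_{2,7}+\chi_{2,9}.\tag{4.1}$$

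These nine signed terms are the $\chi_{2\omega_1+\omega_2+4\gamma}$ with $\gamma\in\Lambda_R/3\Lambda_R$. Representatives for $\gamma$ are $0$, the six roots and $\pm3\omega_1$. Their sum is thus the numerator of the level one character $3\eta^3(3\tau)/\eta^3(\tau)$, evaluated at $\tau/3$ and divided by $\eta^8(\tau)$. It equals $3\eta^5(\tau/3)/\eta^5(\tau)$.

The exponents of the three series (4.1) differ modulo $1$. So we must show that each component of the 3-dissection of $f^5$ has one sign, where $f=E(q)/E(q^3)$. Wang [10] determined the signs of such powers with computer assistance. We give a direct proof for this one.

Put $Q=q^3$ and $A_i=1/(Q^i,Q^{9-i};Q^9)$. The pentagonal number theorem and the triple product give, as in [11],
$$f=X-Y-Z,\qquad X=A_1A_2A_3,\quad Y=qA_1A_3A_4,\quad Z=q^2A_2A_3A_4 .$$
The cubic theta identity of [12] gives $f^3=U-V$, where
$$U=E(Q)^{-2}\sum_{i,j\in\mathbb Z}Q^{i^2+ij+j^2}\succeq0,\qquad V=3q\,E(Q^3)^3/E(Q)^3\succeq0 .$$
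In particular $f^3$ has no exponents $\equiv2\pmod 3$, which means
$$XY^2=X^2Z+YZ^2.\tag{4.2}$$

The dissection of $f^2$ is $B_0-B_1-B_2$, with $B_0=X^2+2YZ\succeq0$. By (4.2),
$$\begin{aligned}B_1&=2XY-Z^2=XY+qA_1A_2^3A_3^2\succeq0,\\ B_2&=2XZ-Y^2=XZ-YZ^2/X=q^2A_2A_3^2A_4\,(A_1A_2-QA_4^2).\end{aligned}$$

To treat $B_2$ we use Andrews' anti-telescoping [11]. For $i=1,2$,
$$(1-Q^{9n+4})(1-Q^{9n+5})-(1-Q^{9n+i})(1-Q^{9n+9-i})=Q^{9n+i}(1-Q^{4-i})(1-Q^{5-i}).$$
Exchanging one pair of factors at a time shows that $A_i-A_4$ is $(1-Q^{4-i})(1-Q^{5-i})$ times a non-negative series. Hence $A_2A_3A_4(A_i-A_4)\succeq0$. Since
$$A_1A_2-QA_4^2=(1-Q)A_1A_2+QA_2(A_1-A_4)+QA_4(A_2-A_4),$$
we obtain $B_2\succeq0$.

The components of $f^5=f^3f^2$ with exponents $\equiv0$ and $1$ are $UB_0+VB_2\succeq0$ and $-(UB_1+VB_0)\preceq0$. For the last component, expand $(X-Y-Z)^5$ and apply (4.2). The result is
$$5X^4Z+10Y^2Z^3+5XZ^4-Y^5=4X^4Z+7Y^2Z^3+5XZ^4+B_2\big(X^3+Y^2Z^2/X\big).$$
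It is non-negative, because $Y^2Z^2/X=q^6A_1A_2A_3^3A_4^4$. This completes Theorem 1 for $N\ge3$.

### 4.3 Positive half-integer levels of $\widehat{su(2)}$

We treat $y=\frac12$ for every even $u=2w$. By symmetry we may assume $b=2r-p>0$. Up to a power of $q$, we have $F_{r,w}=w\,\mathcal N_b(q^w)/E(q)^3$, where
$$\mathcal N_b(q)=\sum_{n\in\mathbb Z}(2pn+b)\,q^{(pn^2+bn)/2}.$$

**Proposition 4.** *Let $p$ and $b$ be odd with $0<b<p$. Then $\mathcal N_b(q^w)/E(q)^3\succeq0$ unless $(p,w)=(3,1)$.*

*Proof.* **The case $p=3$.** The quintuple product gives $\mathcal N_1=E(q)^5/E(q^2)^2$. For $w=1$ the quotient is $1-2q+\cdots$, a quasi-character.

For $w\ge2$, the series $E(q^w)^w/E(q)$ counts $w$-core partitions [13]. Hence $E(q^w)^2/E(q)\succeq0$, and so $E(q^w)^5/E(q)^3\succeq0$.

For $p\geq5$ it suffices to take $w=1$, because $E(q^w)/E(q)\succeq0$.

**The case $p=5$.** We use the theta decomposition of the $\widehat{osp(1|2)}$ characters at level one (compare [14]). Put
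$$\mathcal N_{p,b}(\xi)=\sum_n\big(\xi^{2pn+b}-\xi^{-2pn-b}\big)q^{(pn^2+bn)/2}.$$
This is odd under $\xi\to1/\xi$ and under $\xi\to-\xi$. The shift $\xi\to q^{1/2}\xi$ multiplies it by $\xi^{-2p}q^{-p/2}$.

These symmetries force zeros when $X=\xi^2$ lies in $q^{\mathbb Z}$ or $\pm q^{1/2+\mathbb Z}$. By the quintuple product, these are all the zeros of $\mathcal N_{3,1}$, and they are simple. So $g=\mathcal N_{5,b}/\mathcal N_{3,1}$ is holomorphic for $X\ne0$ and obeys $g(qX)=q^{-1}X^{-2}g(X)$. Therefore
$$g(X)\sum_n(-1)^nq^{n^2}=\alpha\sum_nq^{n^2}X^{2n}+\beta\sum_nq^{n^2+n}X^{2n+1}.$$

The last sum vanishes at $X=i$, and the sum multiplying $\alpha$ vanishes at $X=iq^{1/2}$. At both points the triple product evaluates $g$. With $G(q)=1/(q,q^4;q^5)$ and $H(q)=1/(q^2,q^3;q^5)$, it gives
$$(\alpha,\beta)=\big(G(-q),\,qH(q^4)\big)\ \ (b=1),\qquad (\alpha,\beta)=\big(H(-q),\,G(q^4)\big)\ \ (b=3).$$
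Setting $X=1$ yields
$$\mathcal N_b/E(q)^3=(-q;q^2)^2\,\alpha+2(-q^2;q^2)^2\,\beta .$$
The factor $(-q;q^2)$ cancels every denominator $1+q^n$ of $\alpha$, so both terms are non-negative.

**The case $p\ge7$.** Put $Q=q^p$, $\vartheta(\xi)=(\xi,Q/\xi;Q)$ and $\ell(\xi)=\xi\vartheta'(\xi)/\vartheta(\xi)$. Differentiating the triple product gives, for $j=(p-b)/2$,
$$\mathcal N_b=E(Q)\,\vartheta(-q^j)\,Z_j,\qquad Z_j=p-2j-2p\,\ell(-q^j).$$
Here $Z_{-j}=Z_{p-j}=-Z_j$. Write $\Omega\trianglerighteq0$ when $E(Q)\Omega/E(q)^3\succeq0$. It suffices to prove $Z_j\trianglerighteq0$ for $1\le j\le M=(p-1)/2$.

We use the four-term identity [15]
$$1-\ell(\xi_1)-\ell(\xi_2)-\ell(\xi_3)+\ell(\xi_1\xi_2\xi_3)=\frac{E(Q)^2\,\vartheta(\xi_1\xi_2)\vartheta(\xi_1\xi_3)\vartheta(\xi_2\xi_3)}{\vartheta(\xi_1)\vartheta(\xi_2)\vartheta(\xi_3)\vartheta(\xi_1\xi_2\xi_3)}.$$
Its specialisations at $(-q,-q,-q)$ and $(-q^j,-q^j,-q^{1-j})$ are
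$$3Z_1-Z_3=2p\,\frac{E(Q)^2\vartheta(q^2)^3}{\vartheta(-q)^3\vartheta(-q^3)},\tag{4.3}$$
$$2Z_j-Z_{j-1}-Z_{j+1}=2p\,q^{j-1}\frac{E(Q)^2\vartheta(q)^2\vartheta(q^{2j})}{\vartheta(-q^j)^2\vartheta(-q^{j-1})\vartheta(-q^{j+1})}.\tag{4.4}$$

Now $E(q)=E(Q)\prod_{i=1}^M\vartheta(q^i)$, and $1/\vartheta(-q^i)=\vartheta(q^i)/(q^{2i},q^{2p-2i};q^{2p})$. So a right-hand side above is $\trianglerighteq0$ if no class $\pm i\bmod p$ occurs more than three times among its seven indices.

For (4.3) the indices are $1,1,1,2,2,2,3$, and the condition holds. For (4.4) with $2\le j\le M$ they are $1,1,j,j,j-1,j+1,2j$. A fourth occurrence of the class of $1$ needs $j=2$ and $2j=p-1$. A fourth occurrence of the class of $j$ needs $2j+1=p=3j$. Both are impossible.

Thus $Z_1,\dots,Z_{M+1}$ is concave with respect to $\trianglerighteq$. The sequence $Z_j-\frac{p-2j}{p-2}Z_1$ is then concave, vanishes at $j=1$, and takes opposite values at $M$ and $M+1$. It is therefore $\trianglerighteq0$ for $j\le M$. By (4.3),
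$$3Z_1\trianglerighteq Z_3\trianglerighteq\tfrac{p-6}{p-2}Z_1 .$$
Hence $Z_1\trianglerighteq0$, and so $Z_j\trianglerighteq0$ for all $j\le M$. ∎

## 5 Conclusions and discussion

Positivity of the even character vector is much more restrictive in higher rank. The algebra $\widehat{su(2)}$ has infinitely many such levels, and $\widehat{su(3)}$ has two. Every other odd $N$ has one, and even $N\ge4$ has none.

Theorem 2 also detects quasi-characters that truncated expansions miss. At $(p,u)=(3,17)$, for instance, it gives $r=1$ with $k=6,7,8$, whereas the table of [5] lists $k=6,7$.

We have addressed only positivity, which does not by itself produce a rational CFT. We leave open the other simple Lie algebras, and the observation of [5] that each $\widehat{su(2)}$ quasi-character away from level $-\frac12$ changes sign exactly once.

## A Asymptotic behaviour of $q$-series

**Proposition 5.** *For $\widehat{su(2)}$, let $y>\frac12$ and $0<x<1-y$. Then $\chi_{a(y-x)}-\chi_{a(y+x)}\succeq0$.*

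The hypotheses force $p,u\ge3$, so $a\ge12$. If $u=4$ they force $p\geq5$.

### A.1 The coefficients of $1/E(q)^3$

Write $E(q)^{-3}=\sum P(i)q^i$, with $P(i)=0$ for $i<0$. Put $z_i=\pi\sqrt{2i-1/4}$ and $\psi_\nu(z)=\Gamma(\nu+1)(2/z)^\nu I_\nu(z)$. In particular,
$$\psi(z):=\psi_{5/2}(z)=15z^{-5}\big[(z^2+3)\sinh z-3z\cosh z\big].$$
For $z\ge1$ we have $\psi(z)\le\frac{15}2e^z/z^3$.

The Rademacher formula [16] states that, for $i\ge1$,
$$P(i)=\frac{\pi^3}{30}\sum_{c\ge1}A_c(i)\,c^{-7/2}\,\psi(z_i/c),$$
where $A_1=1$ and $|A_c|\le\varphi(c)$, Euler's totient. Consequently
$$\Big|P(i)-\frac{\pi^3}{30}\psi(z_i)\Big|\le\begin{cases}0.2\,\psi(z_i/2),&i\ge1,\\ 0.2\min\{1,|i-\frac18|^{-3/2}\},&i\le0.\end{cases}\tag{A.1}$$
The first line holds because $\frac{\pi^3}{30}\big(\zeta(\frac52)/\zeta(\frac72)-1\big)<0.2$. For the second, $\frac{\pi^3}{30}\psi(z_0)=0.86\ldots$, and the closed form gives $|\psi(z_i)|\le16.2/|z_i|^3$ for $i\le-1$.

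**Lemma 6.** *Let $n\ge1$ and $t=\min\{0.45,\ \pi^2/(z_n+4)\}$. Then $P(i-1)\le e^{-t}P(i)$ for all $i\le n$.*

*Proof.* For $i\le10$, use the values $1,3,9,22,51,108,221,429,810,1479,2640$.

For $i\ge10$, (A.1) gives $P(i)=\frac{\pi^3}4g(z_i)(1+\varepsilon_i)$, where $g(z)=z^{-5}(z^2-3z+3)e^z$ and $|\varepsilon_i|\le2e^{-z_i/2}$. Also $g'/g\ge1-3/z$. For $i\ge11$ we have $z=z_i\geq14.65$ and $z_{i-1}\ge z-0.7$, so
$$\log\frac{P(i)}{P(i-1)}\ge\pi^2\frac{z-3}{z^2}-6e^{-z/2}=\frac{\pi^2}{z+4}+\frac{\pi^2(z-12)}{z^2(z+4)}-6e^{-z/2}.$$
At $z=14.65$ the second term exceeds $0.006$ and the third is below $0.004$. Their ratio increases with $z$. ∎

### A.2 Proof of Proposition 5

Put $\sigma=y-x$. For $v\in\pm y\pm x+2\mathbb Z$, the number $e_v=a(v^2-\sigma^2)/4$ is a non-negative integer. Fix $n\geq1$ and put $G(v)=vP(n-e_v)$. The coefficient $n$ steps above the positive leading one is
$$D=a\sum_{j\in\mathbb Z}\big[G(y-x+2j)-G(y+x+2j)\big].$$
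Take $t$ from Lemma 6, and put $T=at$ and
$$T_*=\frac1{xy}\log\frac{y+x}{y-x}=\frac2{y^2}\,\frac{\operatorname{artanh}(x/y)}{x/y}.$$
The function $T_*$ increases with $x$ and decreases with $y$. Since $x<1-y$ and $2y-1\ge1/u$,
$$T_*\le\frac{4\log u}{1-u^{-2}}<0.45\,a .\tag{A.2}$$
The last step uses $a\ge12$ for $u=3$, $a\ge20$ for $u=4$, and $a\ge3u$ for $u\ge5$.

**Step 1: $T\ge T_*$.** Since $G$ is odd,
$$D/a=\sum_{V=y,\,2-y,\,2+y,\dots}\big[G(V-x)-G(V+x)\big].$$
By Lemma 6, each bracket is at least $P(n-e_{V-x})\big[(V-x)-(V+x)e^{-TVx}\big]$. This is non-negative, because $V\geq y$ and $T\geq T_*$.

**Step 2: $17\le T<T_*$.** Here $\operatorname{artanh}(x/y)/(x/y)>17/8$, so $x/y>0.96$. Thus $xy>0.24$ and $\sigma<0.04$. Regroup the sum as
$$D/a=G(\sigma)-\sum_{j\ge1}\big[G(j-\delta_j)-G(j+\delta_j)\big],$$
where $\delta_j=\sigma$ for even $j$, and $\delta_j=1-x-y<\sigma$ for odd $j$. For every $j$ we have $e_{j-\delta_j}\ge0.24\,aj^2$.

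The sequence $P$ is convex, because $(1-q)^2/E(q)^3\succeq0$. Put $i=n-e_{j-\delta_j}$ and $d=\lfloor1/t\rfloor\le a/17$. Convexity and Lemma 6 bound the $j$-th bracket by
$$aj^2\delta_j\big(P(i)-P(i-1)\big)\le aj^2\sigma\,\frac{P(i+d)}{d+1}\le\sigma P(n)\,j^2T\,e^{1-0.24Tj^2}.$$
For $T\ge17$ we have $\sum_jj^2Te^{1-0.24Tj^2}<0.8$. Since $G(\sigma)=\sigma P(n)$, it follows that $D>0$.

**Step 3: $T<\min\{17,T_*\}$.** By (A.2), $t<0.45$. So $z_n=\pi^2/t-4$, which exceeds both $17.9$ and $8.06/t$. Put
$$R=\sqrt{a/2},\qquad z=\sqrt{z_n^2+\pi^2R^2\sigma^2},\qquad\beta=z/a.$$
Then $z>17.9$, $\beta>8.06/T>0.474$, and $a<2.11z$. Also $z_{n-e_v}^2=z^2-\pi^2R^2v^2$.

*The main term.* Let $D_0$ be the sum $D$ with every $P(i)$ replaced by $\frac{\pi^3}{30}\psi(z_i)$. The Sonine–Gegenbauer integral gives
$$\omega\,\psi\big(\sqrt{z^2-\omega^2}\big)=\frac{15}4\int_{-1}^1\xi(1-\xi^2)\,\psi_1\big(z\sqrt{1-\xi^2}\big)\sin(\omega\xi)\,d\xi .$$
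To obtain it, write $\psi$ as the average of an exponential over $S^6$ and integrate by parts in one coordinate. Poisson summation now yields
$$D_0=\frac{\pi^2}R\sum_{1\le j<R}\tau_j,\qquad\tau_j=-j\,\Phi_j\sin(\pi jx)\cos(\pi jy).$$
Here $\Phi_j=\delta\,\psi_1(z\sqrt\delta)$, evaluated at $\delta=1-2j^2/a$. The logarithmic derivative of this expression in $\delta$ is at least $z/2$, since $I_0\ge I_1$. Hence $\Phi_j\le e^{-\beta(j^2-j'^2)}\Phi_{j'}$ for $j\ge j'$.

Suppose $y\le\frac23$. Then $\tau_2\ge\Phi_2\sin2\pi x$. The terms with even $j\ge4$ obey $|\tau_j|\le\frac12j^2\Phi_j\sin2\pi x$, so the even terms have a non-negative sum. The odd terms obey $|\tau_j|\le j^3e^{-\beta(j^2-1)}\tau_1$, and these bounds sum to less than $0.62\,\tau_1$ over odd $j\ge3$.

Suppose $y\ge\frac23$. Then $T<T_*\leq\frac92\log3$, so $\beta>1.62$. As $|\cos\pi y|\ge\frac12$, we have $|\tau_j|\le2j^2e^{-\beta(j^2-1)}\tau_1$. These bounds sum to less than $0.07\,\tau_1$ over $j\ge2$.

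In both cases $\sum\tau_j\ge0.38\,\tau_1$. Moreover,
$$\tau_1\ge\Phi_1\sin\frac\pi p\,\sin\frac\pi{2u}\ge\frac{3.88\,\Phi_1}a,\qquad\Phi_1\ge\tfrac56\,\psi_1(0.912z).$$
For $\omega\ge16$,
$$\psi_1(\omega)=\frac2\pi\int_{-1}^1e^{\omega\xi}\sqrt{1-\xi^2}\,d\xi\ge\frac2\pi e^\omega\int_0^1e^{-\omega s}\sqrt s\,ds\ge0.56\,e^\omega\omega^{-3/2}.$$
Combining these bounds with $a<2.11z$ gives
$$D_0\ge3.5\,e^{0.912z}/z^3.\tag{A.3}$$

*The error.* Put $v_0=z/(\pi R)$, so that $av_0^2\le0.203z^2$ and $av_0\le0.155z^2$. The values $|v|$ form four progressions of step $2$, with two values in each interval between consecutive integers. We apply (A.1) to three groups of terms.

- There are at most $2(v_0+1)$ terms with $|v|<v_0$. They contribute at most $0.4\,av_0(v_0+1)\psi(z/2)\le8.6\,e^{z/2}/z$.
- The next terms, one in each progression, contribute at most $0.8\,a(v_0+2)\le0.32z^2$ in total.
- The $l$-th term after these has $|v|\ge v_0+2l$ and $|n-e_v-\frac18|\ge al|v|/2$. It contributes at most $0.4\,a^{-1/2}l^{-2}$. The total over all $l$ and all four progressions is below $1$.

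Therefore $|D-D_0|\le9\,e^{z/2}/z$.

At $z=17.9$ we have $3.5\,e^{0.412z}>5500$ and $9z^2<2900$, and the ratio increases with $z$. By (A.3), $D_0>|D-D_0|$, so $D>0$. ∎
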